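\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fH}{\mathfrak H}
\newcommand{\ess}{\sigma_{\rm ess}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\title[Unitary equivalence in Pontryagin spaces]{Analytic characterizations of exact and approximate unitary equivalence in Pontryagin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
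Self-adjoint relations in Pontryagin spaces are classified up to unitary equivalence in terms of the generalized Nevanlinna functions they represent, with no restriction on multiplicities or on the degeneracy of algebraic eigenspaces. Moreover, bounded self-adjoint operators $A$ and $B$ are shown to be approximately unitarily equivalent if and only if $p(A)$ and $p(B)$ have the same number of negative squares for every real polynomial $p$. These are the Pontryagin space versions of the Hahn--Hellinger and Weyl--von Neumann theorems.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with the classification of self-adjoint operators (or relations) in Pontryagin spaces by means of associated operator valued functions. Both exact and approximate unitary equivalence are characterized.

Two classical situations serve as motivation. A bounded self-adjoint operator in a Hilbert space is determined up to unitary equivalence by a measure class and a multiplicity function (Hahn--Hellinger). Up to approximate unitary equivalence it is determined by its spectrum and the multiplicities of its isolated eigenvalues (Weyl--von Neumann). On the other hand, a matrix which is self-adjoint for an indefinite inner product is determined by its Jordan form and one sign for each real block.

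Now let $A$ be self-adjoint in a Pontryagin space $(\K,[\,\cdot\,,\,\cdot\,])$. Through expressions such as
$$
Q(z)=\Gamma_0^+(A-z)^{-1}\Gamma_0
$$
it represents generalized Nevanlinna functions, and since the work of Krein and Langer \cite{KL} one has asked how the spectral structure of $A$ can be read off from $Q$. For Jordan chains this was answered in steps \cite{L2,HL,Lu} and finally by Borogovac and Luger \cite{BL}, who recover all chains and their inner products from pole cancellation functions. If the algebraic eigenspaces are non-degenerate, then $A$ is an orthogonal sum of operators of the two classical types, and the chains together with the spectral measure determine it.

The difficulty is that the algebraic eigenspace at an embedded eigenvalue can be degenerate. Then these data are far from sufficient. For instance, the functions
$$
Q_c(z)=\frac{\cos(\pi/z)-c}{z^2\sin(\pi/z)},\qquad -1<c<1,
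$$
are represented by compact operators with the same eigenvalues and the same Jordan structure, and their differences are exponentially small as $z$ tends to $0$ non-tangentially. Yet no two of these operators are similar, see Example \ref{ex1}.

Models for the degenerate situation have a long history, and criteria for the unitary equivalence of cyclic operators were given by Jonas, Langer and Textorius \cite{JLT}; see Remarks \ref{hist1} and \ref{hist2}. To our knowledge no criterion in terms of $Q$ has been available beyond the cyclic case, and approximate equivalence has not been characterized in infinite-dimensional spaces with $\kappa>0$ negative squares, even for $\kappa=1$.

Our first main result, Theorem \ref{main}, identifies the missing information. At each of finitely many points, and after a polynomial change of variables, the spectral measures must have finite matrix Hellinger distance and finitely many non-tangential limits must vanish. Similarity differs from unitary equivalence only by finitely many signs, see Proposition \ref{sim}. The second main result, Theorem \ref{approx}, shows that for approximate equivalence of bounded operators the numbers of negative squares of the products $pQ$, with polynomial parts removed, form a complete set of invariants.

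After the preliminaries, all results are in Section \ref{S3}. The two implications of Theorem \ref{main} are proved in \ref{nec} and \ref{suff}. Similarity is treated in \ref{simil}, approximate equivalence in \ref{app}, and examples are given in \ref{examples}. A short conclusion ends the article.

\section{Preliminaries}

All spaces are complex and separable. A map between Pontryagin spaces is \emph{unitary} if it is bijective and preserves inner products. The symbols $^+$ and $\perp$ refer to the indefinite inner product. We write $F^\#(z):=F(\overline z)^*$, and $z\hat\to\alpha$ denotes a non-tangential limit.

We use three standard facts, see \cite{Bo,ADRS}. A self-adjoint operator in a Pontryagin space of negative index $\kappa$ has a non-positive invariant subspace of dimension $\kappa$ (Pontryagin's theorem). An isometry between dense subspaces of two Pontryagin spaces extends to a unitary map. A dense subspace meets every closed affine subspace of finite codimension in a dense subset of the latter.

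\begin{definition}
Let $\cH$ be a Hilbert space. An $\mathcal L(\cH)$-valued function $Q=Q^\#$, meromorphic in $\C\setminus\R$, is in the class $\mathcal N_\kappa(\cH)$ if the kernel $\frac{Q(z)-Q(w)^*}{z-\overline w}$ has exactly $\kappa$ negative squares.
\end{definition}

\begin{proposition}[\cite{KL,HSW}]\label{real}
Every $Q\in\mathcal N_\kappa(\cH)$ has a realization
$$
Q(z)=Q(z_0)^*+(z-\overline{z_0})\Gamma^+\big(I+(z-z_0)(A-z)^{-1}\big)\Gamma
$$
with a self-adjoint relation $A$ in a Pontryagin space $\K$ of negative index $\kappa$, which is minimal: the ranges of $(I+(z-z_0)(A-z)^{-1})\Gamma$, $z\in\varrho(A)$, span a dense subspace. It is unique up to unitary equivalence, and $\varrho(A)$ is the domain of holomorphy of $Q$.
\end{proposition}

We call $A$ the \emph{representing relation}. Every self-adjoint relation with $\varrho(A)\ne\emptyset$ occurs, as one sees by taking for $\Gamma$ the identity. The eigenvalues of $A$ are the \emph{generalized poles} of $Q$. The \emph{geometric multiplicity} of a real generalized pole $\alpha$ is $\dim\ker(A-\alpha)$. By \cite{BL} it is the dimension of the span of the limits of $Q(z)\vec\eta(z)$, where $\vec\eta$ runs through the pole cancellation functions at $\alpha$. The finite set of real generalized poles with a non-positive eigenvector is denoted by $c(Q)$.

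There are only countably many generalized poles. Replacing the functions under comparison by $Q(\beta-1/z)$, with a suitable common $\beta\in\R$, we may and do assume that $\infty$ is not a generalized pole. Then $A$ is an operator.

Let $E$ be the spectral function of $A$, see \cite{L1}. For Borel sets $\omega\subset\R$ whose closure avoids $c(Q)$, the range of $E(\omega)$ is a Hilbert space. The \emph{spectral measure} $|t-z_0|^2d(\Gamma^+E(t)\Gamma)$ on $\R\setminus c(Q)$ is obtained from $Q$ by Stieltjes inversion. Its null sets and the rank of its density (the supremum over finite-dimensional compressions) form the \emph{spectral type} of $Q$. By minimality these are the Hahn--Hellinger invariants of $E$ on $\R\setminus c(Q)$, cf.\ \cite{MM}.

For $\alpha\in c(Q)$ fix a compact interval $\Delta$ around $\alpha$ which contains no other point of $c(Q)$ and whose endpoints are not generalized poles. With $A_\Delta:=A|_{E(\Delta)\K}$ and $\Gamma_0:=(A_\Delta-z_0)E(\Delta)\Gamma$, the function $Q$ differs from
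$$
Q_\Delta(z):=\Gamma_0^+(A_\Delta-z)^{-1}\Gamma_0
$$
by a function holomorphic at $\alpha$. Analytically, $Q_\Delta$ is the Cauchy integral of $Q$ around $\Delta$. For a polynomial $P(z)=\sum P_kz^k$ with $P_k\in\mathcal L(\C^m,\cH)$ let $Q^P$ be the function $P^\#Q_\Delta P$ minus its polynomial part. Then
\begin{equation}\label{QP}
Q^P(z)=\Gamma_P^+(A_\Delta-z)^{-1}\Gamma_P,\qquad \Gamma_P:=\sum_k A_\Delta^k\Gamma_0P_k .
\end{equation}
By minimality, the possible columns of $\Gamma_P$ form a dense subspace of $E(\Delta)\K$.

After a shift we may take $\alpha=0$. So call a bounded self-adjoint operator $A$ in a Pontryagin space $\K$ \emph{local} if its spectrum is real and no eigenvalue other than $0$ has a non-positive eigenvector. Let $\kappa$ be the negative index and $r:=2\kappa+1$. By \cite[Section II.5]{L1}, the algebraic eigenspace $L=\ker A^r$ consists of the vectors annihilated by all $E(\omega)$ with $0\notin\overline\omega$. Hence
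$$
M:=L^\perp=\overline{\ran A^r}
$$
is the closed span of these $E(\omega)\K$, and it is non-negative. The space $N:=L\cap M$ is finite-dimensional and neutral, and $N^\perp=L+M$.

On the Hilbert space $\fH:=M/N$ the operator $A$ induces a self-adjoint operator without kernel. We write it as multiplication by $t$ in a direct integral $\int^\oplus\fH(t)\,d\mu(t)$. For every $x\in\K$ there is a measurable section $f_x$ such that the class of $E(\omega)x$ is $\chi_\omega f_x$ whenever $0\notin\overline\omega$. The map $x\mapsto f_x$ is linear with kernel $L$, satisfies $f_{Ax}=tf_x$, and maps $M$ onto $\fH$. In general $f_x$ is not square integrable.

For $X\in\mathcal L(\C^m,\K)$ define $f_X(t)\in\mathcal L(\C^m,\fH(t))$ columnwise. The spectral measure of $X^+(A-z)^{-1}X$ is then $f_X^*f_X\,d\mu$. For $p(t)=\sum p_kt^k$ with $p_k\in\C^m$ put $X[p]:=\sum A^kXp_k$. Let $D_X$ be the space of all $X[p]$ and $Z_X$ its closure. We call $X$ \emph{full} if $Z_X$ has negative index $\kappa$, that is, if $X^+(A-z)^{-1}X$ has $\kappa$ negative squares. In this case $Z_X^\perp$ is a Hilbert space and $\K=Z_X[+]Z_X^\perp$.

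\begin{lemma}\label{local}
Let $A$ be local.
\begin{enumerate}
\item $f_x\in\fH$ if and only if $x\in N^\perp$. For such $x$ and $y\in M$ we have $[x,y]=(f_x,f_y)_\fH$.
\item If $X$ is full and $G:=Z_X^\perp\cap\ker A$, then $D_X+M=G^\perp$, and $M$ has finite codimension in $G^\perp$.
\item If $D_X+M=\K$, then $X$ is full, and $x\mapsto f_x$ maps $Z_X^\perp$ unitarily onto the space of all $f\in\fH$ with $f(t)\perp\ran f_X(t)$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $f_x\in\fH$, then $f_x=f_y$ for some $y\in M$, so $x-y\in L$. The remaining claims follow from $N^\perp=L+M$ and $L\perp M$.

(2) On the Hilbert space $Z_X^\perp\ominus G$ the operator $A^r$ has dense range, so this space lies in $M$. Hence $D_X+M$ is dense in $G^\perp$. Since $\ran A^r\subset M$, the space $M$ has finite codimension in $D_X+M$, which is therefore closed.

(3) We have $Z_X^\perp\cap L=(D_X+M)^\perp=\{0\}$. If the invariant subspace $Z_X^\perp$ were degenerate or not positive, it would contain a non-positive eigenvector, and this would lie in $L$. Thus $X$ is full, $G=\{0\}$ and $Z_X^\perp\subset M$. The projections $E(\omega)$ leave $Z_X^\perp$ invariant, so $f_x(t)\perp\ran f_X(t)$ a.e.\ for $x\in Z_X^\perp$. Conversely, every $f\in\fH$ with this property and with support away from $0$ comes from a vector in $Z_X^\perp$. Such $f$ are dense in the stated space, and the range of an isometry is closed.
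\end{proof}

The \emph{Hellinger} (or Bures) \emph{distance} of two non-negative $m\times m$ matrices is given by
$$
h(W_1,W_2)^2:=\tr W_1+\tr W_2-2\tr\big(W_2^{1/2}W_1W_2^{1/2}\big)^{1/2}.
$$
For $m=1$ this is $(\sqrt{W_1}-\sqrt{W_2})^2$. If $f_1,f_2$ map $\C^m$ into a Hilbert space and $\|\cdot\|_2$ is the Hilbert--Schmidt norm, then
\begin{equation}\label{bures}
h(f_1^*f_1,f_2^*f_2)=\min\{\|Uf_1-f_2\|_2:\ U\text{ unitary}\},
\end{equation}
cf.\ \cite{BJL}. Indeed, ${\rm Re}\tr(Uf_1f_2^*)$ is at most the trace norm of $f_1f_2^*$, and the polar decomposition of this finite rank operator yields a $U$ with equality. If $f_1,f_2$ depend measurably on a parameter, this $U$ can be chosen measurably.

\section{Unitary equivalence and generalized Nevanlinna functions}\label{S3}

The characterization rests on the following two notions.

\begin{definition}\label{close}
Let $F_1,F_2$ be generalized Nevanlinna functions of size $m\times m$ with spectral measures $W_1\,d\mu$ and $W_2\,d\mu$. They are called \emph{close at} $\alpha\in\R$ if, for a small punctured neighbourhood $\omega\subset\R$ of $\alpha$, the following hold:
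\begin{itemize}
\item[] {\bf (H)} $\displaystyle\int_\omega h\big(W_1(t),W_2(t)\big)^2d\mu(t)<\infty$.
\item[] {\bf (R)} For every $\C^m$-valued polynomial $p$ and every integer $k\ge0$ with $\int_\omega(t-\alpha)^{2k}(W_1p,p)\,d\mu<\infty$,
$$
\lim_{z\hat\to\alpha}(z-\alpha)^{k+1}\,p^\#(z)\big(F_1(z)-F_2(z)\big)p(z)=0 .
$$
\end{itemize}
\end{definition}

The integral in {\bf (H)} does not depend on the choice of $\mu$. By \eqref{bures} and {\bf (H)}, the pairs $(p,k)$ in {\bf (R)} are the same for $W_1$ and $W_2$, so closeness is an equivalence relation. Both conditions ignore summands holomorphic at $\alpha$. Hence they can be checked on $P^\#QP$ in place of $Q^P$.

\begin{definition}
A polynomial $P$ with values in $\mathcal L(\C^m,\cH)$ is \emph{full for $Q$ at} $\alpha\in c(Q)$ if $Q^P$ has as many negative squares as $Q_\Delta$.
\end{definition}

By \eqref{QP} this means that $\Gamma_P$ is full. For matrix valued $Q$ the constant $P=I$ is full.

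\begin{theorem}\label{main}
The representing relations of $Q_1\in\mathcal N_\kappa(\cH_1)$ and $Q_2\in\mathcal N_\kappa(\cH_2)$ are unitarily equivalent if and only if the following hold:
\begin{enumerate}
\item $Q_1$ and $Q_2$ have the same non-real poles, with the same partial multiplicities.
\item $c(Q_1)=c(Q_2)$, with the same geometric multiplicities, and $Q_1,Q_2$ have the same spectral type.
\item For every $\alpha\in c(Q_1)$ there are polynomials $P_j$ with values in $\mathcal L(\C^m,\cH_j)$, full for $Q_j$ at $\alpha$, such that $Q_1^{P_1}$ and $Q_2^{P_2}$ are close at $\alpha$.
\end{enumerate}
In $(3)$ one can always take $m\le\kappa$.
\end{theorem}

Here the same interval $\Delta$ is used for both functions, and the intervals for different $\alpha$ are disjoint. For matrix functions only finitely many parameters have to be found:

\begin{corollary}\label{matrix}
If $\dim\cH_1<\infty$, then in $(3)$ one can instead take $P_1=I$ and $P_2$ of degree at most $2\kappa$.
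\end{corollary}

\subsection{Closeness by means of unitary equivalence}\label{nec}

The necessity part is based on two lemmas.

\begin{lemma}\label{pert}
Let $A$ be local and let $X_1,X_2\in\mathcal L(\C^m,\K)$ satisfy $\ran(X_2-X_1)\subset M$. Then the functions $F_j(z)=X_j^+(A-z)^{-1}X_j$ are close at $0$.
\end{lemma}

\begin{proof}
The columns of $f_{X_2}-f_{X_1}$ belong to $\fH$, so {\bf (H)} follows from \eqref{bures}. Let $(p,k)$ be as in {\bf (R)}, and put $x_j:=X_j[p]$, $y:=x_2-x_1\in M$ and $R_z:=(A-z)^{-1}$. By Lemma \ref{local}(1), $A^kx_j\in N^\perp$. Up to a polynomial, $p^\#(F_2-F_1)p$ equals $[R_zy,x_2]+[R_zx_1,y]$. Since $z^kR_z-A^kR_z$ is a polynomial in $z$, we get
\begin{align*}
z^{k+1}p^\#(F_2-F_1)p&=z[R_zy,A^kx_2]+z[A^kx_1,R_{\overline z}y]+O(z)\\
&=\int\frac z{t-z}\big((f_y,t^kf_{x_2})+(t^kf_{x_1},f_y)\big)\,d\mu+O(z).
\end{align*}
The function in brackets is integrable and $\mu(\{0\})=0$. Dominated convergence gives {\bf (R)}.
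\end{proof}

\begin{lemma}\label{dense}
Let $A$ be local, let $\kappa$ be the negative index of $\K$, and let $\mathcal D_1,\mathcal D_2$ be dense subspaces. Then there are full $X_j\in\mathcal L(\C^\kappa,\K)$ with ranges in $\mathcal D_j$, and a unitary $V$ commuting with $A$, such that $\ran(VX_1-X_2)\subset M$.
\end{lemma}

\begin{proof}
Let $X_0$ map $\C^\kappa$ onto a maximal negative subspace. Every $X$ near $X_0$ is full. Put $G:=Z_{X_0}^\perp\cap\ker A$. By Lemma \ref{local}(2), $M+G$ is closed and of finite codimension. If $\dim G<\infty$, then $M$ has finite codimension. In this case choose $X_j$ near $X_0$ with $\ran X_j\subset\mathcal D_j$ and $\ran(X_j-X_0)\subset M$, and take $V=I$.

Let $\dim G=\infty$ and let $P_G$ be the orthogonal projection onto $G$. Fix a small $\varepsilon>0$. Choose $X_j$ near $X_0$ with $\ran X_j\subset\mathcal D_j$ and $\ran(X_j-X_0)\subset M+G$, so near that $Y_j:=P_GX_j$ satisfies $Y_j^*Y_j<\varepsilon I$. The closed subspace $\{x\in M+G: P_Gx\perp\ran Y_j\}$ has finite codimension, so $\mathcal D_j$ meets it densely. Approximating an orthonormal system of $G\ominus\ran Y_j$ and forming linear combinations, we find $X_j'$ with range in this intersection, of norm $O(\sqrt\varepsilon)$, such that
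$$
(P_GX_j')^*P_GX_j'=\varepsilon I-Y_j^*Y_j .
$$
Replace $X_j$ by $X_j+X_j'$, which is still full. Now both maps $\varepsilon^{-1/2}P_GX_j$ are isometries, so a unitary operator in $G$ carries $P_GX_1$ into $P_GX_2$. Its extension by the identity on $G^\perp$ is the required $V$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main} and Corollary \ref{matrix}]
The data in (1) and (2) are unitary invariants, since the partial multiplicities of a non-real pole are the lengths of the Jordan chains. For (3) let $\alpha=0$ and identify the two operators $A_{j,\Delta}$. Let $\mathcal D_j$ consist of the columns of the maps $\Gamma_P$ belonging to $Q_j$. Lemma \ref{dense} gives full polynomials $P_j$, and Lemma \ref{pert}, applied to $VX_1$ and $X_2$, shows that $Q_1^{P_1}$ and $Q_2^{P_2}$ are close.

If $\dim\cH_1<\infty$, let $X_1$ be the map $\Gamma_0$ of $Q_1$. Then $Z_{X_1}$ is the whole space, so $M$ has finite codimension and $\mathcal D_2+M$ is the whole space. Hence some $X_2=\Gamma_{P_2}$ satisfies $\ran(X_1-X_2)\subset M$. Terms of $P_2$ of degree greater than $2\kappa$ contribute only to $M$ and can be dropped. By Lemma \ref{local}(3) the map $X_2$ is full, and Lemma \ref{pert} applies.
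\end{proof}

\subsection{Unitary equivalence by means of closeness}\label{suff}

For the converse we change the generating vectors twice. A change within $M$ makes the spectral measures equal, and a change within $N$ then makes the functions equal.

\begin{proposition}\label{glue}
Let $A_1,A_2$ be local operators with the same spectral type on $\R\setminus\{0\}$ and with $\dim\ker A_1=\dim\ker A_2$. Assume that there are full $X_j\in\mathcal L(\C^m,\K_j)$ such that the functions $F_j(z)=X_j^+(A_j-z)^{-1}X_j$ are close at $0$. Then $A_1$ and $A_2$ are unitarily equivalent.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $G_j$ be as in Lemma \ref{local}(2). The kernel of $A_j|_{G_j^\perp}$ is finite-dimensional. So if these two restrictions are unitarily equivalent, the assumption on the kernels gives $\dim G_1=\dim G_2$, and we are done. It therefore suffices to treat the case
\begin{equation}\label{gen}
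D_{X_j}+M_j=\K_j,\qquad j=1,2,
\end{equation}
without using the assumption on the kernels.

\emph{Step 2.} Since the spectral types agree, we can identify the direct integrals $\fH_1=\fH_2=\fH$. By \eqref{bures} there is a measurable family of unitaries $U(t)$ with
$$
\|U(t)f_{X_1}(t)-f_{X_2}(t)\|_2=h\big(W_1(t),W_2(t)\big).
$$
By {\bf (H)} the columns of $Uf_{X_1}-f_{X_2}$ lie in $\fH$, so this difference equals $f_Y$ for some $Y$ with range in $M_2$. Replace $X_2$ by $X_2+Y$. This preserves \eqref{gen} and, by Lemma \ref{pert}, closeness. Now
\begin{equation}\label{samef}
f_{X_2}=Uf_{X_1}.
\end{equation}

\emph{Step 3.} By Lemma \ref{local}(1) and \eqref{samef}, the set
$$
\mathcal R:=\{p\in\C^m[t]: X_j[p]\in N_j^\perp\}
$$
does not depend on $j$. It is a $\C[t]$-submodule containing all multiples of a power of $t$. By the Smith normal form there are a basis $p_1,\dots,p_m$ of $\C^m[t]$ and integers $k_i\ge0$ such that the $t^{k_i}p_i$ form a basis of $\mathcal R$. Put $x_i:=X_1[p_i]$ and $y_i:=X_2[p_i]$, and consider
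$$
s_a(i,j):=[A_1^ax_i,x_j]-[A_2^ay_i,y_j]=\overline{s_a(j,i)},\qquad a\ge0 .
$$
For large $a$ both inner products equal $\int t^a(f_{x_i},f_{x_j})\,d\mu$, so $s_a=0$. Hence $p_j^\#(F_1-F_2)p_i$ is, up to a polynomial, the finite sum $-\sum_a s_a(i,j)z^{-a-1}$. Apply {\bf (R)} to $p_i$ with $k=k_i$, and to $p_i+p_j$ and $p_i+\mathrm ip_j$ with $k=\max(k_i,k_j)$. By polarization,
\begin{equation}\label{vanish}
s_a(i,j)=0\qquad\text{for }a\ge\max(k_i,k_j).
\end{equation}

By \eqref{gen}, the vectors $A_2^ay_j$ with $0\le a<k_j$, $1\le j\le m$, form a basis of $\K_2/N_2^\perp$, and this space is dual to $N_2$. Let $\theta_{ij}$ be $1$, $\frac12$ or $0$ according as $k_j>k_i$, $k_j=k_i$ or $k_j<k_i$. Choose $n_i\in N_2$ with
$$
[n_i,A_2^ay_j]=\theta_{ij}s_a(i,j)\qquad\text{for }0\le a<k_j .
$$
This identity also holds for $a\ge k_j$: the left side vanishes since $A_2^ay_j\in N_2^\perp$, and the right side vanishes by \eqref{vanish}. As $N_2$ is neutral and invariant and $\theta_{ij}+\theta_{ji}=1$, we obtain
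\begin{equation}\label{moments}
[A_2^a(y_i+n_i),y_j+n_j]=[A_2^ay_i,y_j]+s_a(i,j)=[A_1^ax_i,x_j]
\end{equation}
for all $a\ge0$.

\emph{Step 4.} Replace $X_1$ and $X_2$ by the maps with columns $x_i$ and $y_i+n_i$. Then \eqref{gen} and \eqref{samef} still hold. By Lemma \ref{local}(3) the spaces $Z_{X_j}$ are non-degenerate. By \eqref{moments}, the map $X_1[p]\mapsto X_2[p]$ extends to a unitary map $Z_{X_1}\to Z_{X_2}$ intertwining $A_1$ and $A_2$. By Lemma \ref{local}(3) and \eqref{samef}, multiplication by $U(t)$ induces an intertwining unitary map $Z_{X_1}^\perp\to Z_{X_2}^\perp$. The orthogonal sum of the two maps proves the claim.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Decompose each space orthogonally into the finite-dimensional part belonging to the non-real spectrum, the subspaces $E(\Delta)\K$ around the points of $c(Q_1)$, and the remaining Hilbert space. The first parts are unitarily equivalent by (1) and the canonical form \cite[Theorem 5.1.1]{GLR}. The last parts are so by (2) and the Hahn--Hellinger theorem. For the other parts apply Proposition \ref{glue} to $X_j=\Gamma_{P_j}$.
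\end{proof}

\begin{remark}
Step 3 shows that, given {\bf (H)}, condition {\bf (R)} amounts to finitely many limits. If the algebraic eigenspaces at $\alpha$ are non-degenerate, then {\bf (H)} holds automatically and {\bf (R)} says that the principal parts at $\alpha$ coincide.
\end{remark}

\begin{remark}\label{hist1}
Naimark \cite{Na} constructed a model for commutative symmetric algebras in Pontryagin spaces and gave conditions for unitary equivalence in terms of that model, see also \cite{Lo}. Sections $f_x$ that are not square integrable are basic in the functional models of Strauss \cite{St}. The closest earlier result is in \cite{JLT}, where cyclic operators are modelled by scalar distributions and criteria for the unitary equivalence of two such models are given. We claim no novelty for the cyclic case of Theorem \ref{main}. The general case does not follow by taking orthogonal sums, see Example \ref{ex2}. Condition {\bf (H)} is reminiscent of Kakutani's criterion for the equivalence of product measures \cite{Ka}.
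\end{remark}

\subsection{Similarity}\label{simil}

The polar decomposition argument known from Hilbert spaces shows that Theorem \ref{main} also describes similarity, up to finitely many signs.

\begin{proposition}\label{sim}
Let $A_j$ be self-adjoint in the Pontryagin space $\K_j$. Assume that a bounded injective $T:\K_1\to\K_2$ with dense range intertwines their resolvents. Then there is a finite-dimensional non-degenerate $A_1$-invariant subspace $F$ such that $A_1$ becomes unitarily equivalent to $A_2$ when the sign of the inner product is reversed on $F$. In particular, $A_1$ and $A_2$ are similar.
\end{proposition}

\begin{proof}
The operator $S:=T^+T$ is self-adjoint and injective, and it commutes with the resolvent of $A_1$. As $0$ is not an eigenvalue, the spectral subspace of $S$ for a small interval around $0$ is a Hilbert space. Let $F$ be the spectral subspace of $S$ for $(-\infty,0)$, and let $J_F$ be $-I$ on $F$ and $I$ on $F^\perp$. The Hilbert space calculus near $0$ and the Riesz calculus elsewhere give a self-adjoint square root $R$ of $J_FS$. It has dense range, and both $R$ and $J_F$ commute with each other and with the resolvent of $A_1$. We have
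$$
[Tx,Ty]=[J_FRx,Ry].
$$
The left side has finitely many negative squares. So $F$ has finite positive index, hence finite dimension. The isometry $Rx\mapsto Tx$ extends to the required unitary map.
\end{proof}

\subsection{Approximate unitary equivalence}\label{app}

Here the functions are holomorphic at $\infty$, so that $Q(z)=Q(\infty)+\Gamma_0^+(A-z)^{-1}\Gamma_0$ with bounded $A$. For a real polynomial $p$ let
$$
\iota_A(p)\in\{0,1,\dots,\infty\}
$$
be the number of negative squares of the form $[p(A)\,\cdot\,,\,\cdot\,]$. The function $pQ$ minus its polynomial part is $\Gamma_0^+p(A)(A-z)^{-1}\Gamma_0$. By minimality its Nevanlinna kernel has exactly $\iota_A(p)$ negative squares, so these numbers are read off from $Q$ directly.

\begin{theorem}\label{approx}
For bounded self-adjoint operators $A$ and $B$ in Pontryagin spaces $\K_A$ and $\K_B$ the following are equivalent:
\begin{enumerate}
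\item $\iota_A(p)=\iota_B(p)$ for all real polynomials $p$.
\item Each of $A$ and $B$ is a norm limit of operators unitarily equivalent to the other.
\item Statement $(2)$ holds with compact differences between the limit and its approximants.
\end{enumerate}
\end{theorem}

The plan is to approximate finitely many inner products first, by induction on the negative index, and to pass to norm approximation afterwards.

Let $\cO$ be the algebra of functions holomorphic near a compact set $\sigma$, symmetric with respect to $\R$, which contains the spectra under consideration. Call $f\in\cO$ real if $f=f^\#$, and define $\iota_A(f)$ for such $f$ as above. It does not change if $f$ is multiplied by the square of an invertible real element of $\cO$. We need three further facts.

\begin{itemize}
\item[] {\bf (a)} If $f\ge0$ on $\sigma(A)\cap\R$, then $\iota_A(f)<\infty$ and $\iota_A(\pi f)=0$, where $\pi\ge0$ is a non-zero polynomial depending only on $A$. Indeed, let $W$ be the invariant subspace from Pontryagin's theorem and $q$ the characteristic polynomial of $A|_W$. Then $f(A)\ge0$ on $W^\perp\supset\ran q^\#(A)$, and we take $\pi=qq^\#$.
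\item[] {\bf (b)} Let $J$ be a fundamental symmetry. Then $JA$ is self-adjoint in a Hilbert space, and $Jp(A)-p(JA)$ has finite rank. Hence $\ess(A)\subset\R$, and $\iota_A(p)$ is finite if $p>0$ on $\ess(A)$ and infinite if $p<0$ somewhere on $\ess(A)$.
\item[] {\bf (c)} If $\iota_A(\theta)<\infty$, then $(\K_A,[\theta(A)\,\cdot\,,\,\cdot\,])$, modulo its isotropic part, has a Pontryagin space completion. In it $A$ induces a bounded self-adjoint operator $A^\theta$ with $\sigma(A^\theta)\subset\sigma(A)$ and $\iota_{A^\theta}(f)=\iota_A(\theta f)$. This is Proposition \ref{real} for the function $J\theta(A)(A-z)^{-1}$.
\end{itemize}

\begin{lemma}\label{holo}
If $\iota_A(p)=\iota_B(p)$ for all real polynomials $p$, then $\ess(A)=\ess(B)$, $\sigma(A)=\sigma(B)$, and $\iota_A(f)=\iota_B(f)$ for all real $f\in\cO$.
\end{lemma}

\begin{proof}
The first claim follows from {\bf (b)} with $p(t)=(t-\beta)^2-\varepsilon^2$. Let $\sigma:=\sigma(A)\cup\sigma(B)$ and let $f\in\cO$ be real. Let $\sigma_0$ be the open and closed part of $\sigma$ near which $f$ vanishes identically. On $\sigma_1:=\sigma\setminus\sigma_0$ the function $f$ has finitely many zeros. Let $\pi$ be the product of the polynomials from {\bf (a)} for $A$ and $B$.

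There is a real polynomial $p$ such that $p/f$ near $\sigma_1$ and $p/\pi$ near $\sigma_0$ are holomorphic, zero-free, and positive at the real points of $\sigma$. To find it, prescribe the zeros on $\sigma$ and correct the signs by linear factors with zeros in gaps of $\sigma$. These quotients are squares of invertible real functions. Hence $\iota_A(f)=\iota_A(p)=\iota_B(p)=\iota_B(f)$.

Finally, a point $\lambda\in\sigma\setminus\ess(A)$ is isolated in $\sigma$. If $\chi\in\cO$ is the characteristic function of $\{\lambda,\overline\lambda\}$, then $\iota_A(\chi)+\iota_A(-\chi)$ is the rank of $\chi(A)$. So $\lambda$ has the same algebraic multiplicity for $A$ and $B$.
\end{proof}

For a polynomial $\theta$ write $A\succ_\theta B$ if, for all $u_1,\dots,u_m\in\K_B$, every finite set of \emph{test functions} $f\in\theta\cO$ and every $\varepsilon>0$, there are $x_1,\dots,x_m\in\K_A$ with
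$$
\big|[f(A)x_i,x_j]-[f(B)u_i,u_j]\big|<\varepsilon\qquad\text{for all }i,j\text{ and all test functions}.
$$
This relation is transitive and compatible with orthogonal sums. It suffices to check it for vectors $u_i$ taken from a total set. In the situation of {\bf (c)}, $A\succ_{\theta q}B$ is equivalent to $A^\theta\succ_qB^\theta$.

\begin{lemma}\label{step}
Let $\alpha\in\ess(A)$ and suppose that $\iota_A$ and $\iota_B$ agree on $1$ and on $(t-\alpha)^2$. Then $A\succ_{t-\alpha}B$ implies $A\succ_1B$.
\end{lemma}

\begin{proof}
Let $\alpha=0$ and $\nu:=\iota_A(1)-\iota_A(t^2)$. Since $\overline{\ran A}=(\ker A)^\perp$, the number $\nu$ is the maximal dimension of a non-positive subspace of $\ker A$, and likewise of $\ker B$. There is a weakly null orthonormal sequence $(e_n)$ in the positive part of a fundamental decomposition with $Ae_n\to0$. It shows that $A\succ_1A\oplus0$, where $0$ acts in $\ell^2$. So we may replace $A$ by $A\oplus0$. Then $\ker A$ contains a neutral subspace with a basis $y_1,\dots,y_\nu$, and an infinite-dimensional positive subspace orthogonal to it.

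Write $\ker B=G_+[+]G_-$ with a Hilbert space $G_+$ and a non-positive $G_-$ of dimension $\nu$. Choose $g_1,\dots,g_\nu\in G_+^\perp$ which pair non-degenerately with $G_-$. The $g_i$, together with $G_+$ and $\ran B$, form a total set. So it suffices to approximate families $(g,e,Bv)$, where $e$ is a finite orthonormal system in $G_+$ and $v$ is a finite family in $\K_B$. We regard families as maps on coordinate spaces.

By assumption there is a family $(x,w)$ in $\K_A$ which approximates $(g,v)$ for the functions $f-f(0)$, $tf$ and $t^2f$, where $f$ runs through the given test functions. After a small perturbation of $x$, the matrix $x^+y$ is invertible. Choose an orthonormal system $e'$ in $\ker A$ which has the same length as $e$ and is orthogonal to $y$. Adding to $x$ combinations of $e'$, we achieve $x\perp e'$. Then replace $x$ by
$$
x+\tfrac12\,y\,(x^+y)^{-1}(g^+g-x^+x).
$$
As $y$ is neutral, now $x^+x=g^+g$. The last two changes of $x$ lie in $\ker A$ and so do not affect the functions in $t\cO$. Hence $(x,e',Aw)$ approximates $(g,e,Bv)$ for the given test functions.
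\end{proof}

\begin{proposition}\label{weak}
If $\iota_A(p)=\iota_B(p)$ for all real polynomials $p$, then $A\succ_1B$.
\end{proposition}

\begin{proof}
We use induction on $\kappa=\iota_A(1)$ and take $\sigma=\sigma(A)=\sigma(B)$. For $\kappa=0$ the operators have the same essential spectrum and the same multiplicities of isolated eigenvalues. The claim then follows from the Weyl--von Neumann theorem \cite[Theorem II.4.4]{Da}. For $\kappa>0$ let $\alpha$ be an eigenvalue of $A$ with a non-positive eigenvector.

Assume first that $\alpha$ is isolated in $\sigma$, and split off the Riesz subspaces for $\{\alpha,\overline\alpha\}$. By Lemma \ref{holo} corresponding parts of $A$ and $B$ have equal indices, and the induction hypothesis applies to the remainders. The parts at $\alpha$ are unitarily equivalent by the canonical form \cite[Theorem 5.1.1]{GLR}, as we now check on these parts. For non-real $\alpha$, the index of $(t-\alpha)^j(t-\overline\alpha)^j$ is the rank of $(A-\alpha)^j$ on the algebraic eigenspace at $\alpha$. For real $\alpha$, say $\alpha=0$, the operator is nilpotent of finite rank, hence an orthogonal sum of finitely many Jordan blocks and the zero operator in a Hilbert space. The ranks $\iota(t^j)+\iota(-t^j)$ give the dimension and the blocks of size at least $2$. Moreover, $\iota(t^j)-\iota(t^{j+2})$ is the number of blocks of size at least $j+2$ plus the number of blocks of size $j+1$ with negative sign. This determines all blocks and signs.

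Assume now that $\alpha$ is not isolated. Then it is real, say $\alpha=0$, and it belongs to $\ess(A)$. We have $\iota_A(t^2)<\kappa$. The induction hypothesis for $A^{t^2}$ and $B^{t^2}$ gives $A\succ_{t^2}B$. By Lemma \ref{step} it remains to show $A\succ_tB$.

\emph{Case 1: $\sigma$ accumulates at $0$ from one side only,} say from the right. Choose $\beta<0$ with $[\beta,0)\cap\sigma=\emptyset$ and put $\theta(t):=t(t-\beta)$. By {\bf (a)} the operators $A^\theta$ and $B^\theta$ are defined, and they have equal indices. The spectrum of $A^\theta$ also accumulates at $0$. Since $\theta\cO=t\cO$, we have $A^\theta\succ_tB^\theta$. Lemma \ref{step} gives $A^\theta\succ_1B^\theta$, which is $A\succ_tB$.

\emph{Case 2: $\sigma$ accumulates at $0$ from both sides.} Let a family $u$ and test functions $f\in t\cO$ be given. Choose $x$ approximating $u$ for the functions $f-f'(0)t\in t^2\cO$. Write $u^+Bu-x^+Ax=D_+-D_-$ with matrices $D_\pm\ge0$. For small $\eta>0$, the spectral subspaces of $A$ for $(\eta',\eta)$ and $(-\eta,-\eta')$ are Hilbert spaces whose dimensions become arbitrarily large, or infinite, as $\eta'\downarrow0$. So we find in them families $y_+$ and $y_-$, orthogonal to all $f(A)x$ and $f^\#(A)x$, with $y_\pm^+Ay_\pm=\pm D_\pm$. Then
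$$
y_\pm^+f(A)y_\pm=\pm f'(0)D_\pm+O(\eta).
$$
Hence for small $\eta$ the family $x+y_++y_-$ approximates $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Clearly (3) implies (2). A finite-dimensional subspace that is negative for $p(B)$ is negative for $p(C)$ whenever $C$ is near $B$. Thus (2) implies (1).

Assume (1). By symmetry it suffices to approximate $B$. The two spaces have the same dimension. If it is finite, the first part of the preceding proof shows that $A$ and $B$ are unitarily equivalent. So let $\Sigma:=\ess(A)=\ess(B)\ne\emptyset$. Fix a fundamental decomposition $\K_B=\K_+[+]\K_-$, with its symmetry $J$ and its norm. Let $\delta>0$, and let $\Sigma_\delta\subset\R$ be the open $\delta$-neighbourhood of $\Sigma$.

There are $c>0$ and finitely many polynomials $p$ of the form $(t-a)(t-b)$ or $\pm(t-a)$, all positive on $\Sigma$, such that at every point of $\R\setminus\Sigma_\delta$ one of them is at most $-c$. By {\bf (b)} the numbers $\iota_B(p)$ are finite. Fix subspaces $W_p$ of dimension $\iota_B(p)$ which are negative for $p(B)$, and put
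$$
F_0:=\K_-+\sum_p(W_p+BW_p).
$$
Below, the constants in $O(\varepsilon)$ depend only on $B$ and on these choices.

Given $\varepsilon>0$, partition the spectrum of $JB$ into intervals of length less than $\varepsilon$. Let $F$ be the span of the images of $F_0$ under the corresponding spectral projections of $JB$. Then $F\supset F_0$ is finite-dimensional, the orthogonal projection $P_F$ commutes with $J$, and $F^\perp$ is a Hilbert space. Moreover, $\|(I-P_F)B|_F\|\le\varepsilon$.

By Proposition \ref{weak} there is a linear map $x:F\to\K_A$ for which $x^+A^jx$ is as near as we wish to $P_FB^j|_F$, $j=0,1,2$. Replacing $x$ by $x(x^+x)^{-1/2}$ we make it isometric. The orthogonal complement of its range is an infinite-dimensional Hilbert space, so $x^{-1}$ extends to a unitary map $U:\K_A\to\K_B$. Put $C:=UAU^{-1}$. The block $R:=(I-P_F)C|_F$ satisfies
$$
\|R\|^2=\|R^+R\|,\qquad R^+R=P_FC^2|_F-(P_FC|_F)^2,
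$$
and the same formulas hold for $B$. So $x$ can be chosen with $\|R\|\le2\varepsilon$ and $\|(C-B)|_F\|\le4\varepsilon$. The block of $C$ from $F^\perp$ to $F$ is $R^+$, which has the same norm as $R$.

Let $C'$ and $B'$ be the compressions of $C$ and $B$ to $F^\perp$. They are self-adjoint operators in a Hilbert space with essential spectrum $\Sigma$. We claim that $\sigma(C')\subset\Sigma_\delta$ for small $\varepsilon$. Otherwise $p(\lambda)\le-c$ for some $\lambda\in\sigma(C')$ and one of our polynomials $p$. Take a unit vector $v\in F^\perp$ with $\|(C-\lambda)v\|\le3\varepsilon$. For quadratic $p$ the number $\lambda$ lies between $a$ and $b$, and $[p(C)\,\cdot\,,\,\cdot\,]=[(C-a)\,\cdot\,,(C-b)\,\cdot\,]$. Since $W_p+BW_p\subset F$, we get for unit vectors $w\in W_p$, for quadratic and for linear $p$ alike,
\begin{gather*}
[p(C)v,v]=p(\lambda)+O(\varepsilon),\qquad [p(C)v,w]=O(\varepsilon),\\
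[p(C)w,w]=[p(B)w,w]+O(\varepsilon).
\end{gather*}
For small $\varepsilon$ the space $W_p+\C v$ is therefore negative for $p(C)$. This contradicts $\iota_C(p)=\iota_A(p)=\dim W_p$. The same argument with $B$ in place of $C$ gives $\sigma(B')\subset\Sigma_\delta$.

Moving the eigenvalues outside $\Sigma$ to nearest points of $\Sigma$ changes $C'$ and $B'$ by compact operators of norm at most $\delta$. By the Weyl--von Neumann theorem there is thus a unitary $V$ in $F^\perp$ such that $VC'V^*-B'$ is compact and of norm at most $3\delta$. With $U':=(I_F\oplus V)U$, the operator $U'AU'^{-1}-B$ is compact and has norm at most $3\delta+O(\varepsilon)$. This proves (3).
\end{proof}

\begin{remark}\label{hist2}
In finite dimensions the closures of conjugacy classes were determined by Djokovi\'c \cite{Dj}, by inequalities for signed Young diagrams. The passage from $A$ to $A^\theta$ is modelled on the removal of columns from such diagrams, cf.\ \cite{KP}. In Hilbert spaces, approximate equivalence is characterized by equality of ranks \cite{Ha}, and Theorem \ref{approx} replaces ranks by numbers of negative squares.
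\end{remark}

\subsection{Examples}\label{examples}

All functions below have the form $Q(z)=z^{-2}q(z)$, where $q\in\mathcal N_0(\C^m)$ is non-tangentially bounded at $0$. Such a function has at most $m$ negative squares. In each case the module $\mathcal R$ from Step 3 is $t\,\C^m[t]$, so $\dim N=m$ and $AN=\{0\}$. Moreover, $z\,p^\#Qp\to0$ for $p\in\mathcal R$ as $z\hat\to0$. Writing $\Gamma_0[p]=l+y$ with $l\in L$ and $y\in M$, we see from this that $L$ is neutral. Hence $Q\in\mathcal N_m(\C^m)$ and $c(Q)=\{0\}$, and the algebraic eigenspace at $0$ is always a neutral $m$-dimensional kernel. Jordan chains therefore do not distinguish the functions within one example.

\begin{example}\label{ex1}
The function $Q_c$ from the introduction corresponds to
$$
q(z)=\frac{1-c}2\cot\frac\pi{2z}-\frac{1+c}2\tan\frac\pi{2z}.
$$
It is holomorphic at $\infty$, and its spectral measure has the mass $(1-(-1)^nc)/\pi$ at $1/n$, $n\in\mathbb Z\setminus\{0\}$. So the representing operators $A_c$ are compact and have the same spectral type. The difference $Q_c-Q_{c'}=(c'-c)/(z^2\sin(\pi/z))$ decays exponentially as $z\hat\to0$.

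If $A_c$ and $A_{c'}$ are unitarily equivalent, then by Corollary \ref{matrix}
$$
\sum_n\Big(\sqrt{1-(-1)^nc}-|P(1/n)|\sqrt{1-(-1)^nc'}\Big)^2<\infty
$$
for some polynomial $P$. This forces $1\pm c=|P(0)|^2(1\pm c')$, and so $c=c'$. Every finite-dimensional non-degenerate invariant subspace is positive, and reversing the sign on it would raise the negative index. By Proposition \ref{sim} the $A_c$ are therefore not even similar. Thus {\bf (H)} cannot be replaced by asymptotic expansions at $\alpha$.

On the other hand, $\iota_{A_c}(p)$ is the number of $n$ with $p(1/n)<0$, increased by $1$ if $p(0)>0$. By Theorem \ref{approx} all $A_c$ are approximately unitarily equivalent, both to each other and to ${\rm diag}(1/n)\oplus0$, where $0$ acts in a one-dimensional negative space.
\end{example}

\begin{example}\label{ex2}
For positive definite $m\times m$ matrices $S,T$ let
$$
Q_{S,T}(z)=z^{-2}\big(z^{1/4}I+z^{3/8}S+z^{1/2}T\big).
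$$
All these functions have Lebesgue spectrum of multiplicity $m$ on $(-\infty,0)$. We claim that $Q_{S,T}$ and $Q_{S',T'}$ have unitarily equivalent representing operators if and only if the pairs $(S,T)$ and $(S',T')$ are simultaneously unitarily equivalent.

Sufficiency is clear. For necessity let $W,W'$ be the spectral densities, which are $O(|t|^{-7/4})$. Corollary \ref{matrix} gives a polynomial $P$ such that $h(W,P^*W'P)$ is square integrable near $0$. As $t^2W'$ is integrable there, we may replace $P$ by $P_0=P(0)$. From \eqref{bures} we have $\|W_1-W_2\|_2\le(\|W_1\|^{1/2}+\|W_2\|^{1/2})h(W_1,W_2)$, and so
$$
\int_{-1}^0|t|^{7/4}\,\|W(t)-P_0^*W'(t)P_0\|_2^2\,dt<\infty .
$$
A term $|t|^{\beta-2}$ in the difference is compatible with this only if $\beta>5/8$. Hence $P_0^*P_0=I$, $P_0^*S'P_0=S$ and $P_0^*T'P_0=T$.

Thus even for algebraic functions with fixed Jordan structure and fixed spectral type, the classification contains that of pairs of Hermitian matrices. In particular, the operators are in general not orthogonal sums of cyclic ones. Indeed, a non-trivial splitting of the negative index would give an orthogonal projection commuting with $A$ whose reflection induces, by the same computation, a non-scalar unitary $P_0$ commuting with $S$ and $T$.
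\end{example}

\begin{example}\label{ex3}
For $d\in\R$ the functions $Q_d(z)=z^{-2}(\sqrt z+d)$ have the same spectral measure; the case $d=0$ is mentioned in \cite{BL}. Condition {\bf (H)} for $Q_d$ and $P^\#Q_{d'}P$ means $|P(0)|=1$. Then $z^2(Q_d-P^\#Q_{d'}P)\to d-d'$, so {\bf (R)} with $p=1$ and $k=1$ gives $d=d'$. Hence {\bf (R)} is needed as well.
\end{example}

\section{Conclusions}

A generalized Nevanlinna function determines its representing relation, and the results above say which of its analytic properties do so. Besides Jordan chains and spectral type, a degenerate eigenspace carries the invariants {\bf (H)} and {\bf (R)}. They are collected, together with the weaker equivalences, in the following theorem.

\begin{theorem}
Let $Q_1,Q_2$ be generalized Nevanlinna functions with $\kappa$ negative squares and representing relations $A_1,A_2$.
\begin{itemize}
\item[{\bf I}] $A_1$ and $A_2$ are unitarily equivalent if and only if conditions $(1)$--$(3)$ of Theorem $\ref{main}$ hold.
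\item[{\bf II}] They are similar if and only if they are unitarily equivalent after a change of sign on a finite-dimensional non-degenerate invariant subspace.
\item[{\bf III}] If they are bounded, they are approximately unitarily equivalent if and only if, for every real polynomial $p$, the functions $pQ_1$ and $pQ_2$ without their polynomial parts have the same number of negative squares.
\end{itemize}
\end{theorem}

Statement {\bf I} is a criterion and not a list of normal forms; by Example \ref{ex2} such a list would have to include normal forms for all pairs of Hermitian matrices. Statement {\bf III} has been proved here for bounded operators only.

\end{document}
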